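# Secure Source Coding with a Public Helper: When Is Single-Letter Coding Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study lossy source coding with a one-sided helper whose message is eavesdropped. Kittichokechai, Chia, Oechtering, Skoglund, and Weissman gave a single-letter inner bound for this problem and proved it tight in two cases, neither of which has a Wyner–Ziv rate loss. We show that a rate loss is an obstruction to tightness. For arbitrary finite alphabets and distortion measures, under a Markov and a rank condition, full-support test channels with a rate loss are strictly suboptimal whenever the helper has rate to spare. We then decide tightness for binary symmetric sources at low Hamming distortion $D$. If the helper is limited by its rate, the bound is tight and we obtain the optimal rate in closed form. If it is limited only by leakage, the bound is not tight at any small $D>0$, the gap is $e^{-\Theta(1/D)}$, and the $k$-letter extension first improves on it when $k$ is of order $1/D$.

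## I. INTRODUCTION

A helper who observes side information can reduce the rate needed to describe a source. When the helper speaks over a public link, the designer must limit both its rate and what its message reveals about the source. In the cases solved so far, these two limits play the same role: they restrict the choice of a test channel in a standard random code. We show that in general they act differently, and that the leakage limit alone can make the standard code suboptimal.

### A. Overview of Problem Setting and Contribution

An encoder observes $X^n$, a helper observes $Y^n$, and an eavesdropper observes $Z^n$ and the helper's message. Our starting point is the inner bound of [1, Theorem 1]. It was shown in [1] to be tight under logarithmic loss, and for Gaussian sources with $Y-X-Z$. Its tightness under general distortion was left open.

*1) General Sources:* In both solved cases, the encoder would gain nothing by seeing the helper's message. Theorem 1 shows that this property is necessary for a broad class of test channels. The improved helper slightly biases its description according to a parity-like function of a long block. This costs a bounded amount of leakage per block, and the encoder profits from it at every position.

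*2) Binary Symmetric Sources:* Under Hamming distortion there is a rate loss, and the known inner and outer bounds differ by an amount of order $D$. Theorem 2 closes this gap when the rate constraint is binding. Theorem 3 determines the correct order of the remaining gap on the exponential scale when only the leakage constraint is binding. Table I summarizes the results.

| Setting | Is [1, Theorem 1] tight? | Reference |
|---|---|---|
| Logarithmic loss; Gaussian with $Y-X-Z$ | yes | [1] |
| Full-support test channels with rate loss and spare helper rate | these channels are not optimal | Theorem 1 |
| Binary, small $D$, limited by rate | yes | Theorem 2 |
| Binary, small $D$, limited only by leakage | no, gap $e^{-\Theta(1/D)}$ | Theorem 3 |

TABLE I: SUMMARY OF KNOWN AND NEW RESULTS.

### B. Related Work

Without an eavesdropper, the inner bound is that of Berger et al. [2]. It is tight for uncoded side information [3], lossless reconstruction [4], Gaussian sources [5], and logarithmic loss [6]. Improvements were found for sources with a common component [7] or a nearly common one [8]. The improvement here needs neither, and it occurs at every nontrivial correlation of a binary symmetric pair.

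The closest converse is due to Chen, Sun, and Xu [9]. They prove that the Berger–Tung bound is tight for regular finite sources when both sources are reproduced with small distortion. One of their intermediate results allows an inactive distortion constraint if the corresponding rate has small weight. Theorem 2 treats every helper rate, with no distortion constraint on the helper's source. Theorem 3 shows that low-distortion tightness does not survive a leakage constraint. The sum rate for binary sources with equal distortions is studied in [10].

As in [9], our proof of Theorem 2 uses the intermediate source of Wagner and Anantharam [11], placed close to $X$. Lemma 2 is a quantitative form of Mrs. Gerber's lemma [12]. Multiplicative perturbations of auxiliary variables were used in [13].

### C. Organization

Section II formulates the problem. Section III treats general sources and Section IV treats binary sources. The converse proofs are in the appendices.

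*Notation:* Logarithms are natural, $h$ is the binary entropy function, and $a*b=a(1-b)+b(1-a)$. We write $X^{n\setminus i}$ for $X^n$ without its $i$th entry, and $\iota(s;t)=\log\frac{P(s,t)}{P(s)P(t)}$. We put
$$\phi(m)=\log2-h\big(\tfrac{1-m}{2}\big),\qquad \mathsf B_f(x,y)=f(x)-f(y)-f'(y)(x-y),$$
so that $\phi'=\operatorname{artanh}$. The positive constants $c,C$ may change between occurrences.

## II. PROBLEM SETTING

Let $(X^n,Y^n,Z^n)$ be i.i.d. according to $P_{X,Y,Z}$ on finite alphabets, with $P_X>0$. Let $d$ be a finite distortion measure on a finite reconstruction alphabet.

*Definition 1:* A code consists of a stochastic encoder $X^n\mapsto W_1$, an independently randomized helper $Y^n\mapsto W_2$, and a decoder $(W_1,W_2)\mapsto\hat X^n$. The tuple $(R_1,R_2,D,\Delta)$ is *achievable* if, for every $\epsilon>0$ and all large $n$, some code satisfies
$$\tfrac1n\log|\mathcal W_j|\le R_j+\epsilon\ \ (j=1,2),\qquad \tfrac1n\sum_iE\,d(X_i,\hat X_i)\le D+\epsilon,\qquad \tfrac1nI(X^n;W_2,Z^n)\le\Delta+\epsilon .$$
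The least achievable $R_1$ is denoted by $R(R_2,D,\Delta)$. This function is convex and nonincreasing.

*Definition 2:* A *$k$-letter scheme* consists of finite-output channels $P_{U|Y^k}$ and $P_{V|X^k}$, used independently, and a reconstruction $\hat X^k=g(U,V)$. Its tuple is
$$\tfrac1k\Big(I(X^k;V|U),\ I(Y^k;U),\ \sum_iE\,d(X_i,\hat X_i),\ I(X^k;U,Z^k)\Big).$$
Let $R^{(k)}(R_2,D,\Delta)$ be the least $R_1$ such that $(R_1,R_2,D,\Delta)$ dominates a point in the closed convex hull of these tuples.

The inner bound [1, Theorem 1] states that $R\le R^{(1)}$. Applied to blocks, it gives $R\le R^{(k)}$. Conversely, a code of length $n$ is an $n$-letter scheme with $(U,V)=(W_2,W_1)$. Hence a linear lower bound with nonnegative weights that holds for all schemes is a converse. For $\lambda,\nu\ge0$, we associate with a $k$-letter scheme the cost
$$J_k=I(X^k;V|U)+\nu I(X^k;U,Z^k)+\lambda\sum_iE\,d(X_i,\hat X_i).$$

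*Definition 3:* A single-letter scheme with distortion $D$ has a *rate loss* if $I(X;V|U)>I(X;\hat X|U)$ for some $P_{\hat X|X,U}$ with $\hat X\in g(U,\mathcal V)$ and $E\,d(X,\hat X)\le D$.

In other words, an encoder that knew $U$ could do better with the same reconstruction letters.

## III. SECURE SOURCE CODING WITH A GENERAL DISTORTION MEASURE

In this section we assume that $Y-X-Z$ forms a Markov chain and that the rows $P_{Y|X}(\cdot|x)$ are linearly independent.

*Theorem 1 (strict improvement):* Consider a single-letter scheme with $P_{U|Y}>0$, $P_{V|X}>0$, distortion $D>E\min_{\hat x}d(X,\hat x)$, and leakage $\Delta>I(X;Z)$. If it has a rate loss, then
$$R(R_2,D,\Delta)<I(X;V|U)\qquad\text{for every }R_2>I(Y;U).$$

*Remark 1:* The theorem also applies to blocks, so it covers $k$-letter schemes. Neither the spare helper rate nor the positivity of $P_{U|Y}$ can be dropped, as Theorem 2 shows with $q>0$ and $q=0$, respectively.

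The improvement comes from the following construction. Fix $\lambda,\nu\ge0$ and put $\xi(x,u,v)=\iota(u;v)-\lambda d(x,g(u,v))$. Choose $\zeta(u)$ and $\eta(x,v)$ such that, with $\psi(x)=E[\zeta(U)|X=x]$,
$$E\zeta=0,\qquad E\psi^2=1,\qquad E[\eta|X]=0,\qquad E\eta^2=1 .$$
Let $c_*=E[(\zeta-\psi)\eta\xi]$. For $k\ge2$, define
$$f_1=\prod_{j=1}^k\zeta(u_j)-\prod_{j=1}^k\psi(x_j),\qquad f_2=\sum_{j=1}^k\eta(x_j,v_j)\prod_{l\ne j}\psi(x_l),\qquad \Theta_k=\|f_1\|_\infty+\|f_2\|_\infty .$$

*Lemma 1 (block perturbation):* For small $\alpha>0$, there is a $k$-letter scheme whose channels from $X^k$ are the product channels multiplied by $1+\alpha f_1$ and $1+\alpha f_2/\sqrt k$, and whose reconstruction applies $g$ letter by letter. If $\alpha\Theta_k\le1/4$, then, with an absolute constant $C$,
$$J_k-kJ_1\le\alpha^2\Big(\frac{\nu+5}2-c_*\sqrt k\Big)+C(1+\nu)(\alpha\Theta_k)^3. \tag{1}$$
Its total leakage differs from $k\Delta$ by at most $\alpha^2/2+C(\alpha\Theta_k)^3$.

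*Proof:* Let $P^+$ be a right inverse of the matrix $P_{Y|X}$. The matrix with entries $P(u^k|x^k)f_1$ has zero row sums. Multiply it on the left by $\alpha(P^+)^{\otimes k}$ and add the result to $P_{U|Y}^{\otimes k}$. For small $\alpha$ this gives a helper channel, and it induces the required channel from $X^k$. The encoder's channel is valid because $E[f_2|X^k]=0$. By the Markov chains,
$$J_k=I(X^k;V^k)-I(U^k;V^k)+\nu\big[kI(X;Z)+I(X^k;U^k)-I(Z^k;U^k)\big]+\lambda\sum_iE\,d .$$

If the law of a pair $(S,T)$ is multiplied by $1+f$, with $Ef=0$ and $\|f\|_\infty\le1/2$, its mutual information changes by
$$E[f\iota]+\tfrac12E[f^2-f_S^2-f_T^2]+O(\|f\|_\infty^3).$$
Here $f_S=E[f|S]$ and $f_T=E[f|T]$, and the remainder has an absolute constant.

The information densities and the distortion are sums of one-coordinate terms. Each such term is orthogonal to $f_1$ and to $f_2$, because some other coordinate contributes a factor of mean zero. Moreover $E[\zeta\psi]=E\psi^2=1$ and $E[\eta|X,U]=0$, so $E[f_1f_2\sum_i\xi_i]=kc_*$. The linear terms therefore contribute $-\alpha^2c_*\sqrt k$. The quadratic terms are bounded as follows.

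- For $(X^k,U^k)$, the term is $\frac{\alpha^2}2E\operatorname{Var}(\prod_j\psi(X_j)|U^k)\le\alpha^2/2$.
- For $(Z^k,U^k)$, it lies between $0$ and the preceding term, by Jensen's inequality.
- For $(X^k,V^k)$, it is at most $\alpha^2Ef_2^2/(2k)=\alpha^2/2$.
- For $(U^k,V^k)$, it equals $\frac12E(f-f_U-f_V)^2-E[f_Uf_V]$. Since $\|E[f_U|X^k]\|_2\le2\alpha$ and $\|f_V\|_2\le\alpha$, it is at least $-2\alpha^2$.

Adding these terms proves both claims. ∎

*Proof of Theorem 1:* Suppose that $R(R_2,D,\Delta)=I(X;V|U)$. The point $(R_2,D,\Delta)$ is interior to the domain of $R$, so $R$ has a subgradient $-(\mu,\lambda,\nu)$ there, with $\mu,\lambda,\nu\ge0$. The same rate is achievable with helper rate $I(Y;U)<R_2$, so $\mu=0$. Hence every $k$-letter scheme satisfies $J_k\ge kJ_1$.

Taking $k$ large and then $\alpha$ small in (1), with either sign of $\eta$, forces $c_*=0$. Since $I(X;U)>0$, the centered functions $\zeta$ with $\psi\ne0$ span all centered functions. By linearity, $E[(\zeta-\psi)\eta\xi]=0$ for every $\zeta$ and every $\eta$ with $E[\eta|X]=0$. Taking $\eta$ supported on $\{x\}\times\{v,v'\}$ shows that $\xi(x,u,v)-\xi(x,u,v')$ does not depend on $u$.

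Stationarity of $J_1$ in $P_{V|X}$ shows that $\iota(x;v)-E[\xi(x,U,v)|X=x]$ does not depend on $v$. Together, these facts imply that $\iota(x;v)-\xi(x,u,v)$ does not depend on $v$. Since $P(x|u,v)=P(x|u)e^{\iota(x;v)-\iota(u;v)}$, there is a function $\Lambda$ such that
$$P(x|u,v)=e^{\Lambda(x,u)-\lambda d(x,g(u,v))}.$$
Thus $e^{\Lambda(\cdot,u)-\lambda d(\cdot,\hat x)}$ is a pmf for every $\hat x\in g(u,\mathcal V)$. Every $\hat X$ as in Definition 3 then satisfies
$$H(X|U,\hat X)\le-E\Lambda+\lambda D=H(X|U,V).$$
This contradicts the rate loss. ∎

## IV. SECURE SOURCE CODING WITH BINARY SYMMETRIC SOURCES

Let $X$ be uniform on $\{\pm1\}$, let $Y$ be the output of a binary symmetric channel $\mathrm{BSC}(p)$ with input $X$, where $0<p<1/2$, and let $d$ be the Hamming distortion. The *symmetric scheme* passes $Y$ through a $\mathrm{BSC}(q)$ to get $U$, passes $X$ through a $\mathrm{BSC}(D)$ to get $V$, and sets $\hat X=V$. Its helper rate is $\log2-h(q)$. Its encoder rate and leakage are
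$$R_q(D)=h(p*q*D)-h(D),\qquad \Delta_q=I(X;U,Z).$$
We use the notation
$$\rho=1-2p,\quad\theta=1-2q,\quad\delta=1-2D,\quad t=\rho\theta,\quad A=\operatorname{artanh}(t\delta),\quad\lambda=2\operatorname{artanh}\delta-2tA .$$
Then $R_q(D)=\phi(\delta)-\phi(t\delta)$, and $\lambda=-R_q'(D)>0$.

### A. Helper Limited by Rate

*Theorem 2 (rate-limited helper):* There is an absolute constant $c>0$ with the following property. Let $Z$ be arbitrary, $0\le q\le1/2$, and $0<D\le c\,p\,(p*q)^6$. Let $\Delta\ge\Delta_q$ and $R_2=\log2-h(q)$, where any $R_2\ge\log2$ is allowed if $q=0$. Then
$$R(R_2,D,\Delta)=R^{(1)}(R_2,D,\Delta)=h(p*q*D)-h(D).$$

*Proof:* The symmetric scheme gives achievability. The converse is proved in Appendix B. ∎

*Remark 2:* For $D\le cp^7$, this gives the entire rate region of the binary one-helper problem without an eavesdropper.

*Remark 3:* For fixed $0<q<1/2$ and no leakage constraint, the linear dependence of the threshold on $p$ is optimal. Use a $\mathrm{BSC}(q')$ at the helper and $V=X$ on a fraction $\omega=R_2/(\log2-h(q'))$ of the positions, and no helper elsewhere. As $p,D\to0$, this scheme has
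$$R_1+R_2-\log2+h(D)=-D\log(1-\omega)+O(p)+o(D).$$
The formula of Theorem 2 gives at least $2D\theta\operatorname{artanh}\theta+o(D)$ for the same quantity. As $q'\to0$, we have $1-\omega\to h(q)/\log2\ge1-\theta^2$, and $-\log(1-\theta^2)<2\theta\operatorname{artanh}\theta$. So the formula fails for small $D\ge C(q)p$.

### B. Helper Limited by Leakage

Now let $Y-X-Z$, where $Z$ is the output of a $\mathrm{BSC}(p_z)$ with input $X$ and $0<p_z<1/2$. With $\tau=1-2p_z$,
$$\Delta_q=\phi(\tau)+\phi(t)-\phi(\tau t),$$
which is strictly decreasing in $q$. At fixed $D$, the slope of $R_q(D)$ as a function of $\Delta_q$ is $-\nu$, where
$$\nu=\frac{\delta A}{\operatorname{artanh}t-\tau\operatorname{artanh}(\tau t)} .$$

*Theorem 3 (leakage-limited helper):* Let $0<q<1/2$ and $R_2>\log2-h(q)$. There are $c,C>0$, depending only on $p,p_z,q,R_2$, such that for $0<D\le c$,
$$e^{-C/D}\le R_q(D)-R(R_2,D,\Delta_q)\le e^{-c/D}.$$
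Moreover, $R^{(k)}(R_2,D,\Delta_q)=R_q(D)$ for $k\le c/D$, and $R^{(k)}(R_2,D,\Delta_q)<R_q(D)$ for $k\ge C/D$.

*Proof of Theorem 3:*

*Achievability:* Apply Lemma 1 to the symmetric scheme with
$$\zeta(u)=u/t,\qquad \psi(x)=x,\qquad \eta(x,v)=\frac{v-\delta x}{\sqrt{1-\delta^2}} .$$
Since $\iota(u;v)=Auv+\text{const}$, we have $c_*=A(1-t^2)\sqrt{1-\delta^2}/t\ge c\sqrt D$. For $k\ge C/D$, the coefficient of $\alpha^2$ in (1) is therefore at most $-1$.

We have $\Theta_k\le2t^{-k}+Ck^{3/2}$. The entries of $P_{U|Y}^{\otimes k}$ are at least $q^k$, and the rows of $(P^+)^{\otimes k}$ have $\ell_1$ norm $\rho^{-k}$. Hence $\alpha=e^{-Ck}$ is admissible and gives $J_k\le kJ_1-\alpha^2/2$.

The distortion remains exactly $D$, because $E[(\zeta-\psi)\eta\,d(X,V)]=0$. The new per-letter rate $R_1'$ and leakage $\Delta'$ thus satisfy
$$R_1'+\nu\Delta'\le R_q(D)+\nu\Delta_q-\frac{\alpha^2}{2k},\qquad|\Delta'-\Delta_q|\le\alpha^2 .$$

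Use this scheme for a small fixed fraction $\omega$ of the time. For the remaining time, use the symmetric scheme with $q$ changed by $O(\alpha^2)$ so that the average leakage is $\Delta_q$. The average helper rate is at most $\log2-h(q)+\omega\log2+O(\alpha^2)<R_2$. The average encoder rate is at most
$$R_q(D)-\frac{\omega\alpha^2}{2k}+O(\alpha^4)\le R_q(D)-e^{-Ck}.$$
This proves the last claim. Taking $k=\lceil C/D\rceil$ gives the lower bound on the gap. The converse statements are proved in Appendix C. ∎

*Corollary 1 (tightness at low distortion):* Fix $R_2>0$ and $\Delta>I(X;Z)$. Let $q_R$ and $q_\Delta$ be the least $q\in[0,1/2]$ with $\log2-h(q)\le R_2$ and $\Delta_q\le\Delta$, respectively. For all sufficiently small $D>0$, the bound $R^{(1)}$ is tight if and only if $q_R\ge q_\Delta$. No fixed $k$-letter extension equals the rate-distortion-leakage region of any of these sources.

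*Proof:* Apply Theorem 2 with $q=q_R$ if $q_R\ge q_\Delta$, and Theorem 3 with $q=q_\Delta$ otherwise. For the last claim, take $D\le c/k$ in Theorem 3. ∎

## V. CONCLUSION

A leakage constraint can make single-letter coding suboptimal where a rate constraint does not. Under the hypotheses of Theorem 1, spare helper rate and a rate loss always permit an improvement. For binary symmetric sources at low distortion, we identified exactly when the inner bound is tight and found the exponential order of its error otherwise. We have not determined the binary region at larger distortions, or the constant in the exponent of Theorem 3.

## APPENDIX A
## TWO SCALAR LEMMAS

*Lemma 2:* For $\gamma,\theta\in(0,1)$, let
$$\mu=\frac{\gamma\operatorname{artanh}(\gamma\theta)}{\operatorname{artanh}\theta},\quad\kappa=\frac{\theta}{\operatorname{artanh}\theta},\quad F(m)=\mu\phi(m)-\phi(\gamma m),\quad F_0(m)=\kappa\phi(m)-\frac{m^2}2 .$$
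Then, for $|m|\le1$,
$$\frac{F(m)-F(\theta)}{\gamma^2(1-\gamma^2)}\ \ge\ F_0(m)-F_0(\theta)\ \ge\ \frac{(m^2-\theta^2)^2}{12}.$$

*Proof:* By symmetry and continuity, take $m=\tanh y$ with $y>0$. Put $\varrho(y)=\gamma\operatorname{artanh}(\gamma m)-\gamma^2(1-\gamma^2)m$. Its derivative
$$\varrho'(y)=\gamma^4\Big[1-\frac{(1-\gamma^2)m^4}{1-\gamma^2m^2}\Big]$$
is decreasing, so $\varrho(y)/y$ is decreasing. With $y_0=\operatorname{artanh}\theta$,
$$F'(m)-\gamma^2(1-\gamma^2)F_0'(m)=y\big[\varrho(y_0)/y_0-\varrho(y)/y\big].$$
This has the sign of $m-\theta$, which gives the first inequality.

For the second, write $x=m^2$ and $x_0=\theta^2$. The power series of $\phi$ gives
$$F_0(m)-F_0(\theta)=\kappa\sum_{j\ge2}\frac{x^j-x_0^j-jx_0^{j-1}(x-x_0)}{2j(2j-1)}\ge\kappa(x-x_0)^2\sum_{j\ge2}\frac{(j-1)x_0^{j-2}}{2j(2j-1)} .$$
Now use $\frac{j-1}{2j(2j-1)}\ge\frac1{12(2j-3)}$ and $\sum_{j\ge2}x_0^{j-2}/(2j-3)=1/\kappa$. ∎

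For $0<a<1/2$, let $\chi(\varepsilon)=h(\varepsilon)+h(a)-h(a*\varepsilon)$. This is the conditional entropy of a Bernoulli$(\varepsilon)$ bit observed through a $\mathrm{BSC}(a)$. It is concave, and $\chi(0)=0$.

*Lemma 3:* If $\pi>0$ and $\pi e^{2|b|}\le a/4$, then for all $\varepsilon\in[0,1]$,
$$(\varepsilon-\pi)b+\mathsf B_\chi(\varepsilon,\pi)\le\pi b^2e^{2|b|}.$$

*Proof:* On $(0,a/4]$ we have $-\chi''(\varepsilon)\ge1/\varepsilon-2/a\ge1/(2\varepsilon)$. The left side is concave in $\varepsilon$, with nonpositive derivative at $a/4$. So we may assume $\varepsilon\le a/4$. There it is at most
$$(\varepsilon-\pi)b-\tfrac12\big(\varepsilon\log(\varepsilon/\pi)-\varepsilon+\pi\big)\le\tfrac\pi2(e^{2b}-1-2b)\le\pi b^2e^{2|b|}.\qquad∎$$

## APPENDIX B
## PROOF OF CONVERSE FOR THEOREM 2

Let $0<q<1/2$, $r=p*q$, and $\gamma=\rho\delta$. Take $\mu,\kappa,F,F_0$ from Lemma 2, and write $N_i=1\{\hat X_i\ne X_i\}$. We prove that every $n$-letter scheme satisfies
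$$I(X^n;V|U)+\mu I(Y^n;U)+\lambda\sum_iEN_i\ge n\big[R_q(D)+\mu\phi(\theta)+\lambda D\big]. \tag{2}$$
The case $q=0$ follows by letting $q\downarrow0$, since then $\mu\to0$. The case $q=1/2$ is the ordinary rate-distortion theorem. Constants in this appendix are absolute.

*Parameters.* Put $\rho_2^2=\rho^2(1+(1-\rho^2)/400)$ and $\rho_1=\rho/\rho_2=1-2a$. Let $\theta_1=1$ if $q\le p$, and $\theta_1=1-q$ otherwise. Let $\ell=\log(2/r)$. Then $a\ge p/1600$. If the constant in the theorem is small enough,
$$1-\rho_2^2\ge\frac{1-\rho^2}2,\qquad \rho_2^2-\gamma^2\le\frac{\gamma^2(1-\gamma^2)}{48},\qquad1-\gamma\theta_1\ge r,\qquad a\ge e^{4\ell+7}D. \tag{3}$$

*Step 1: Single-letterization.* Factor the source memorylessly as $X-S-Y$, through binary symmetric channels with correlations $\rho_1$ and $\rho_2$. Define
$$O_i=S^{n\setminus i},\qquad \bar M_i=E[Y_i|U,S^{i-1}],\qquad M_i=E[Y_i|U,O_i].$$
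Given $O_i$, the chain $U-Y_i-S_i-X_i-V$ holds and $X_i$ is uniform. Also
$$I(X^n;V|U)=I(X^n;V|S^n)+I(S^n;V|U),$$
which is at least
$$\sum_i\big[h(a)-H(X_i|S_i,O_i,V)+\log2-E\phi(\rho_2\bar M_i)-H(S_i|U,V,S^{i-1})\big].$$

Drop the index $i$. Let $[m]$ denote $m$ clipped to $[-\theta_1,\theta_1]$. Put $T(m)=\operatorname{artanh}(\gamma[m])$ and $T=T(\bar M)$, so that $2|T|\le\ell$. Bound the last entropy by the cross entropy with the pmf
$$Q(s|\bar M,\hat x)=\frac{(1+\rho_2[\bar M]s)(1+\rho_1\delta s\hat x)}{2(1+\gamma[\bar M]\hat x)} .$$
With $L=2\operatorname{artanh}(\rho_1\delta)$ and $w=\lambda-LSX+2TX$,
$$\log Q(S|\bar M,\hat X)+\lambda N=\log Q(S|\bar M,X)+Nw. \tag{4}$$

*Step 2: The encoder.* Condition on $O=o$ throughout this step. Put
$$w_0=\chi'(D)=\lambda-\rho_1L+2tA,\qquad b(x)=2xE[T|X=x]-2tA .$$
Then $E[w|X=x]=w_0+b(x)$ and $|b|\le2\ell$. We claim that
$$H(X|S,V)-E[Nw]\le\chi(D)-Dw_0-D\,\frac{b(1)+b(-1)}2+30e^{4\ell}D\max_xb(x)^2. \tag{5}$$

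Given $V=v$, let $x_v$ be the more likely value of $X$, and let $\varepsilon\le1/2$ be the probability of the other value. Put
$$\mathrm{val}(v)=\chi(\varepsilon)-E[Nw|V=v],\qquad z=\frac{D(b(1)-b(-1))}{2\delta}.$$
Since $EX=0$, it suffices to bound $\mathrm{val}(v)-zE[X|V=v]$ by the right side of (5) for each $v$.

Let $w_*=\lambda-L-\ell$. By (3), $w_*\ge\log(a/D)-2\ell\ge2\ell+7$. We have $w\in[w_*,w_*+2\ell]$ if $S=X$, and $w-2L\in[w_*,w_*+2\ell]$ otherwise. Also $\log\frac1{4a}\le L\le\log\frac1a$. Given $(S,U,V)$, both $\hat X$ and $T$ are fixed, and the law of $X$ is its law given $(S,V)$.

Suppose that $\varepsilon>a/4$. Fix $s$ and $u$, and let $\hat x$ be the decision. Put $\alpha_1=P(X=-\hat x,S=s|v)$ and $\alpha_2=P(X=\hat x,S=s|v)$. The corresponding entropy contribution is
$$(\alpha_1+\alpha_2)\,h\Big(\frac{\alpha_1}{\alpha_1+\alpha_2}\Big)\le\alpha_1\big[1+\log(1+\alpha_2/\alpha_1)\big].$$
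If $s=-\hat x$, then $\alpha_2/\alpha_1\le8$. Otherwise $1+\alpha_2/\alpha_1\le5/a^2$. In both cases the bracket is at most $w-1$, with $w$ evaluated at $X=-\hat x$. Therefore
$$\mathrm{val}(v)\le-P(N=1|v)\le-\min\{\varepsilon(1-a),(1-\varepsilon)a\}\le-a/8 .$$
This suffices, because $|z|\le4\ell D$, $a\ge48\ell D$, and $\chi(D)-Dw_0\ge0$.

Suppose that $\varepsilon\le a/4$. For each $(s,u)$, up to the common factor $P(u|s)$, deciding $x_v$ contributes at most $2\varepsilon w_*$ to $E[Nw|v]$. The opposite decision contributes at least $aw_*/2$. So the constant decision $x_v$ is optimal. With $b'=b(-x_v)-2zx_v$, we get
$$\mathrm{val}(v)-zE[X|v]\le\chi(\varepsilon)-\varepsilon(w_0+b')-zx_v\le\chi(D)-Dw_0-Db'-zx_v+Db'^2e^{2|b'|},$$
where the last step is Lemma 3. Finally, $Db'+zx_v=D(b(1)+b(-1))/2$ and $|b'|\le\min\{2\ell+1,2\max|b|\}$. This proves (5).

*Step 3: The helper.* Average (5) over $O$ and combine it with (4) and Step 1. Use $\log(1+ms)=\frac12\log(1-m^2)+s\operatorname{artanh}m$ for $s=\pm1$. With $\Phi(m)=\phi(\rho_2m)-\phi(\gamma m)$, the result is
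$$I(X^n;V|U)+\lambda\sum_iEN_i\ge\sum_i\Big\{\phi(\delta)+\lambda D-E\big[\phi(\gamma\bar M_i)+\mathsf B_\Phi(\bar M_i,[\bar M_i])\big]-30e^{4\ell}D\,E\max_xb_i(x)^2\Big\}. \tag{6}$$
Put $G(m)=\phi(m)-\phi(\rho_2m)$. The $Y_i$ are independent given $S^n$, so
$$I(Y^n;U)\ge I(S^n;U)+\sum_iI(Y_i;U|S^n)=\sum_iE\big[\phi(\bar M_i)+G(M_i)-G(\bar M_i)\big]. \tag{7}$$

We next show that $\mathsf B_\Phi(m,[m])\le(F(m)-F(\theta))/2$. Only the case $q>p$, $m>\theta_1$ needs proof. Integrating the derivative of $\operatorname{artanh}(\gamma\,\cdot)$ gives $\mu\ge\gamma^2(1-\theta^2)/(1-\gamma^2\theta^2)$. Hence
$$(1-m^2)F''(m)\ge\frac{\gamma^2(1-\gamma^2)(m^2-\theta^2)}{(1-\gamma^2\theta^2)(1-\gamma^2m^2)} .$$
For $m\ge\theta_1$, we have $m^2-\theta^2\ge q/2$ and $1-\gamma^2\theta^2\le12q$. On the other hand, $(1-m^2)\Phi''(m)\le(\rho_2^2-\gamma^2)/(1-\gamma^2m^2)$. By (3), $\Phi''\le F''/2$ on $[\theta_1,1)$. Since $F$ is increasing on $[\theta,1]$, the claim follows by integration.

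Define
$$\Xi=\kappa E[\phi(M)-\phi(\bar M)]+E[F_0(\bar M)-F_0(\theta)]=E[F_0(M)-F_0(\theta)]+\tfrac12E(M-\bar M)^2 .$$
By Jensen's inequality and Lemma 2, $\Xi\ge E(\bar M^2-\theta^2)^2/12$ and $\Xi\ge E(M-\bar M)^2/2$. The function $G-(1-\rho_2^2)\phi$ is convex, and $\mu\ge\gamma^2\kappa$. Thus (6), (7), and Lemma 2 show that each coordinate exceeds its share of the right side of (2) by at least
$$\tfrac14\rho^2p\,\Xi-480r^{-4}D\,E\max_xb(x)^2. \tag{8}$$

It remains to bound $b$. Since $P(u|x,o)=P(u|o)(1+x\rho M)$ and $E[M|O]=0$,
$$b(x)/2=xE[T-MA/\theta\,|\,O]+\rho E[MT-\theta A\,|\,O].$$
The function $T(\cdot)$ is $\rho/r$-Lipschitz, with $T(0)=0$ and $T(\theta)=A$. Consequently
$$|mT(m)-\theta A|\le\frac\rho r|m^2-\theta^2|,\qquad|T(m)-mA/\theta|\le\frac{4\rho}r|m^2-\theta^2| .$$
For $|m|\le\theta_1$, the second bound follows by differentiating the power series of $T(m)/m$ in $m^2$. For $|m|>\theta_1\ge1/2$, it follows from the first bound. Therefore
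$$|b(x)|\le\frac{2\rho}rE\big[5|\bar M^2-\theta^2|+2|M-\bar M|\ \big|\ O\big],$$
and $E\max_xb(x)^2\le C\rho^2r^{-2}\Xi$. So (8) is nonnegative when $D\le cpr^6$, which proves (2). ∎

## APPENDIX C
## PROOF OF CONVERSE FOR THEOREM 3

Constants now depend on $p,p_z,q$, and $D$ is small. Fix an $n$-letter scheme. Let $\mathcal E=J_n-nJ_1$, where $J_1$ is the cost of the symmetric scheme. We show that $\mathcal E\ge-ne^{-c/D}$ for all $n$, and that $\mathcal E\ge0$ for $n\le c/D$. These two bounds give the remaining claims.

Define $N_i=1\{\hat X_i\ne X_i\}$ and
$$\bar M_i=E[X_i|U,Z^{i-1}],\qquad\sigma_i=\operatorname{sign}\bar M_i\in\{\pm1\},\qquad s_i(x^n)=x_iE[\sigma_i|X^n=x^n]-t .$$
For $x_i=x$, expand $s_i$ in the other coordinates as $\sum_{\mathcal A}\hat s_{i,x}(\mathcal A)\prod_{j\in\mathcal A}x_j$. Let
$$w_l=\sum_i\sum_{x=\pm1}\sum_{|\mathcal A|=l}\hat s_{i,x}(\mathcal A)^2 .$$

*Step 1: Decomposition.* Let $Q$ be the law of $(X,\sigma,\hat X,Z)$ in the symmetric scheme, with $\sigma=U$. Put $W=(U,V,Z^n)$. Let $\mathcal D$ be the average divergence of $P_{X^n|W}$ from $\prod_iQ(\cdot|\sigma_i,\hat X_i,Z_i)$. We have
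$$H(X^n|U,V)=H(X^n|W)+H(Z^n|U,V)-nh(p_z).$$
Bound $H(Z_i|U,V,Z^{i-1})$ by the cross entropy with $Q(\cdot|\sigma_i,\hat X_i)$. This gives
$$H(X^n|U,V)\le-\sum_iE\log Q(X_i|\sigma_i,\hat X_i)-\mathcal D .$$
With $\kappa_D=\operatorname{artanh}t-\delta A$, direct substitution gives
$$-\log Q(X|\sigma,\hat X)-\lambda N=\text{const}-\kappa_D(X\sigma-t)-2A(N-D)(X\sigma-t).$$
The constant is the mean of the left side under $Q$. Since $I(X^n;U)=I(X^n;U|Z^n)+I(Z^n;U)$, we obtain
$$\mathcal E\ge\mathcal U+2A\mathcal K+\mathcal D, \tag{9}$$
where $f(m)=(\nu-1)\phi(m)-\nu\phi(\tau m)+\kappa_Dm$ and
$$\mathcal U=(\nu-1)I(X^n;U|Z^n)-I(Z^n;U)+\kappa_D\sum_iE|\bar M_i|-nf(t),\qquad\mathcal K=\sum_iE[(N_i-D)(X_i\sigma_i-t)].$$

*Step 2: The helper.* Take any ordering of the coordinates, and let $\mathcal P_i$ be the predecessors of $i$. Put $m_i=E[X_i|U,Z^{n\setminus i},X_{\mathcal P_i}]$ and $G(m)=\phi(m)-\phi(\tau m)$. The chain rule gives
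$$I(X^n;U|Z^n)=\sum_iEG(m_i),\qquad I(Z^n;U)=\sum_iE\phi(\tau\bar M_i),$$
where the second identity uses the natural order. Hence
$$\mathcal U=\sum_iE\big[(\nu-1)(G(m_i)-G(\bar M_i))+f(|\bar M_i|)-f(t)\big].$$

As $D\to0$, $\nu$ tends to a limit $\nu_0>1$. Let $F$ be the function of Lemma 2 with $(\gamma,\theta)$ replaced by $(\tau,t)$. Since $f'(t)=0$, for $m\in[0,1]$ and small $D$,
$$f(m)-f(t)=\nu_0(F(m)-F(t))+(\nu-\nu_0)\mathsf B_G(m,t)\ge c(m-t)^2 .$$
Also $G''\ge1-\tau^2$ and $\bar M_i=E[m_i|U,Z^{i-1}]$. It follows that $\mathcal U\ge c\sum_iE(m_i-t\sigma_i)^2$.

Since $E[m_i|X_{\mathcal P_i}]=0$,
$$E[s_i|X_i=x,X_{\mathcal P_i}]=E\big[x(\sigma_i-m_i/t)+\sigma_im_i-t\ \big|\ X_{\mathcal P_i}\big].$$
The mean square of this quantity is at most $4t^{-2}E(m_i-t\sigma_i)^2$. By Parseval's identity, it also equals $\sum_{\mathcal A\subset\mathcal P_i}\hat s_{i,x}(\mathcal A)^2$. In a uniformly random ordering, a set of size $l$ precedes $i$ with probability $1/(l+1)$. Therefore
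$$\mathcal U\ge c\sum_l\frac{w_l}{l+1}. \tag{10}$$

*Step 3: A test inequality.* Let $\pi_i=Q(X\ne\hat X_i|\sigma_i,\hat X_i,Z_i)$, so that
$$\frac{\pi_i}{1-\pi_i}=\frac D{1-D}\cdot\frac{1-t\sigma_i\hat X_i}{1+t\sigma_i\hat X_i}\cdot\frac{1-\tau Z_i\hat X_i}{1+\tau Z_i\hat X_i}. \tag{11}$$
Thus $\pi_i\le C_0D$ for a constant $C_0$. Put $b_0=64\operatorname{artanh}t$ and $a=4e^{2b_0}C_0D$. Generate $S^n$ from $X^n$ through a $\mathrm{BSC}(a)$ with new, independent noise.

Let $b_i$ be any function of $W$, $S^{n\setminus i}$, and independent randomness, with $|b_i|\le b_0$. We claim that
$$\sum_iE[(N_i-\pi_i)b_i]\le\mathcal D+CD\sum_iEb_i^2. \tag{12}$$
Pass both laws in the definition of $\mathcal D$ through the channel to $S^n$. By the chain rule, $\mathcal D$ is at least the average divergence between the two posteriors of $X^n$ given $(W,S^n)$. The second posterior is a product, so this is at least the sum of the divergences between their marginals. With $\varepsilon_i=P(N_i=1|W,S^{n\setminus i})$, the $i$th term equals $-E\,\mathsf B_\chi(\varepsilon_i,\pi_i)$. Lemma 3 now gives (12).

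*Step 4: Resampling the helper.* Add further noise to $S^n$ to obtain $Y'^n$, so that the channel from $X^n$ to $Y'^n$ is a $\mathrm{BSC}(p)$. Run the helper independently on $Y'^n$ to obtain $U'$. Let $\hat X'^n=g(U',V)$, with error indicators $N_i'$. Given $(X^n,V)$, the variables $U$ and $U'$ are i.i.d. Hence
$$\beta_i:=P(N_i=1,N_i'=0)=\tfrac12P(\hat X_i\ne\hat X_i').$$

Run the helper once more, with $Y_i'$ replaced by the output of a new $\mathrm{BSC}(p)$ with input $-\hat X_i$. Let $\Gamma_i$ indicate that the resulting $i$th reconstruction differs from $\hat X_i$. This is a function of $W$, $S^{n\setminus i}$, and independent randomness.

Given $(X^n,W)$, the modified input has the law of $Y'^n$ when $N_i=1$. Its probabilities are always at most $1/p$ times those of $Y'^n$. Therefore $E[N_i\Gamma_i]=\beta_i$ and $E\Gamma_i\le2\beta_i/p$. Applying (12) with $b_i=b_0\Gamma_i$ gives, for small $D$,
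$$\sum_i\beta_i\le2\mathcal D/b_0. \tag{13}$$

*Step 5: The cross term.* Put $\rho_1=1-2a$ and
$$\tilde s_i(x)=\sum_{\mathcal A}\hat s_{i,x}(\mathcal A)\rho_1^{-|\mathcal A|}\prod_{j\in\mathcal A}S_j .$$
Then
$$E[\tilde s_i(X_i)|X^n]=s_i(X^n),\qquad \|\tilde s\|^2:=\sum_{i,x}E\tilde s_i(x)^2=\sum_l\rho_1^{-2l}w_l .$$

The channel from $X$ to $(Y,Z)$ has positive entries. It therefore factors through a binary symmetric channel with some fixed correlation $\rho_0<1$. For fixed $x_i$, it follows that $s_i$ is obtained by applying noise of correlation $\rho_0$ to a function bounded by $2$. For small $D$ we have $\rho_1^2\ge\rho_0$, and so, for every integer $l_0\ge0$,
$$|\tilde s_i|\le2,\qquad\sum_{l>l_0}\rho_1^{-2l}w_l\le8n\rho_0^{l_0}. \tag{14}$$

Drop the index $i$. Given $X^n$, the variable $\sigma$ is independent of $(N',S^n)$, and $N'$ has the same law as $N$. Replacing $N$ by $N'$ therefore shows that
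$$\big|E[(N-D)(X\sigma-t)]-E[(N-D)s(X^n)]\big|\le4\beta. \tag{15}$$

Define $y(x)=[(1-D)\tilde s(-x)-D\tilde s(x)]/\delta$. Then $(1-D)y(-x)+Dy(x)=\tilde s(x)$ and $|y|\le2\max_x|\tilde s(x)|\le4$. Use
$$\frac{N-\pi}{1-\pi}=N-(1-N)\frac{\pi}{1-\pi}$$
and (11). On $\{N=0\}$, the factor involving $Z_i$ averages to one, and the factor involving $\sigma$ equals $1-2t(X\sigma-t)/(1-t^2)$. We obtain
$$(1-D)E\Big[\frac{N-\pi}{1-\pi}\,y(\hat X)\Big]=E\big[(1-D)Ny(-X)-D(1-N)y(X)\big]+\frac{2tD}{1-t^2}E\big[(1-N)(X\sigma-t)y(X)\big].$$

Since $X_i$ is uniform and independent of $S^{n\setminus i}$, we have $Ey(X)=Ey(-X)$. The first term on the right is thus $E[(N-D)\tilde s(X)]=E[(N-D)s(X^n)]$.

In the last expectation, replace $N$ by $N'$, at a cost of at most $16\beta$. We may then replace $X\sigma-t$ by $s(X^n)$. By the Cauchy–Schwarz inequality, what remains is at most $C\sum_xE\tilde s(x)^2$ in absolute value.

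Now apply (12) with
$$b_i=-\frac{4A(1-D)\,y_i(\hat X_i)}{1-\pi_i},$$
which satisfies $|b_i|\le32A\le b_0$. Together with (15) and (13), this gives
$$-2A\mathcal K\le\tfrac12\mathcal D+10A\sum_i\beta_i+CD\|\tilde s\|^2\le\mathcal D+CD\|\tilde s\|^2. \tag{16}$$

*Step 6: Conclusion.* By (9), (10), and (16),
$$\mathcal E\ge\sum_l\Big(\frac c{l+1}-CD\rho_1^{-2l}\Big)w_l .$$
Since $a=O(D)$, all coefficients with $l\le l_0=\lfloor c_1/D\rfloor$ are nonnegative if $c_1$ is a sufficiently small constant. If $n\le l_0$, there are no other terms, and $\mathcal E\ge0$. In general, (14) gives $\mathcal E\ge-8CDn\rho_0^{l_0}\ge-ne^{-c/D}$. ∎
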